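\documentclass[aps,pra,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm,bm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ER}{\exists\mathbb{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title{Multitime Landau-Zener model: universality of solvable Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Multitime Landau-Zener (MTLZ) models are exactly solvable systems of linearly driven levels, and a program has been proposed to classify them by the graphs of their couplings. We determine the complexity of this program. With every configuration of points in the real plane we associate an explicit MTLZ family whose graph records which points are collinear. It follows that deciding whether a graph supports a solvable family is as hard as deciding whether an arbitrary system of polynomial equations has a real solution, and that every semialgebraic set over the rationals is an image of the parameter space of some graph. This complexity comes from the diabatic energies. For the couplings we prove the opposite: on every graph, the nonlinear integrability conditions are equivalent to cancellations in pairs and to linear relations with coefficients $\pm1$. In particular, the allowed Landau-Zener parameters always fill a finite union of rational polyhedral cones.
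\end{abstract}

\maketitle

\section{Introduction}

Exact solutions are rare for quantum systems whose parameters change in time. They are needed because annealing protocols, sweeps through resonances and passages across critical points often lie beyond the reach of both perturbation theory and simulation. The oldest such solution is that of the two-state Landau-Zener (LZ) model \cite{landau,zener,majorana,stuckelberg}. No general solution is known for more states, and much effort has gone into finding the interactions that can be treated exactly.

The integrability conditions of Ref.~\cite{commute} made this search an algebraic problem. They single out the multitime Landau-Zener (MTLZ) families, whose scattering matrices are explicit products of two-state matrices \cite{large}. Chernyak, Sinitsyn and Sun \cite{MTLZ} encoded such a family by data on the graph of its couplings, and proposed to classify the families graph by graph. In their scheme one solves a first nonlinear system for the diabatic energies, and then a second one for the LZ parameters, which fix the strengths of the couplings. They found solutions on hypercubes and on the fans $K_{2,m}$, and conjectured that these graphs and their products are the only possibilities. Wang and Sun \cite{nogo} proved additional no-go rules and confirmed the conjecture up to nine states. Li and Sun \cite{search} enumerated candidate graphs with up to thirteen vertices and reported no new models up to eleven. The recent Majorana Hamiltonians of Ref.~\cite{tyagi} again live on hypercubes. These results suggest that the classification should end in a short list, or at least in a simple test.

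In this article, we show that it does not, and we locate the difficulty. The first step of the scheme is universal: any real algebraic problem can be encoded in the question of which solvable Hamiltonians live on a given graph. The second step is linear: we reduce it, for all graphs at once, to a pairing rule and a set of linear equations. For universality we build solvable Hamiltonians from point configurations and then apply Mn\"ev's theorem \cite{mnev}, in the forms proved in Refs.~\cite{lafforgue,kmm}. For linearity we examine how the factorized scattering of Refs.~\cite{commute,large} depends on the overall scale of the couplings.

The plan is as follows. Section~\ref{sec:setup} recalls the description of MTLZ families by graphs, and section~\ref{sec:results} states our three theorems. In section~\ref{sec:construct} we pass from point configurations to Hamiltonians, and in section~\ref{sec:recover} we go back. Section~\ref{sec:universal} proves the two universality theorems, and section~\ref{sec:linear} treats the LZ parameters. We conclude in section~\ref{sec:discussion}. Two analytic lemmas are proved in the appendices.

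\section{Linearly time-dependent Hamiltonians on graphs}
\label{sec:setup}

An MTLZ family is a set of $M\ge2$ real symmetric $N\times N$ Hamiltonians
\begin{equation}
H_\mu(x)=B_{\mu\nu}x^\nu+A_\mu,\qquad [H_\mu,H_\nu]=0,\qquad \partial_\mu H_\nu=\partial_\nu H_\mu ,
\label{family}
\end{equation}
where $x=(x^1,\dots,x^M)$ and repeated time indices are summed. These conditions make the equations $i\partial_\mu\psi=H_\mu\psi$ compatible, so that evolution along any closed path is trivial. Along a straight line in the time space they give a multistate LZ model.

The matrices $B_{\mu\nu}$ are diagonal in a common basis of diabatic states $a=1,\dots,N$. Their diagonal entries form symmetric $M\times M$ matrices $\Lambda^a$. The off-diagonal entries of the $A_\mu$ form vectors $A^{ab}=A^{ba}$, which we regard as linear forms on the time space. Diagonal entries of the $A_\mu$ play no role in the graph description and are set to zero. The graph of the family has the diabatic states as vertices, with an edge $\{a,b\}$ whenever $A^{ab}\ne0$.

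As in Refs.~\cite{MTLZ,nogo,search}, we consider \emph{good} families. This means that $\Lambda^a\ne\Lambda^b$ on every edge, and that the forms on any two edges with a common vertex are linearly independent. Physically, directly coupled levels cross, and they do so only in pairs. We call a graph \emph{solvable} if it is the graph of a good family.

For good families, the conditions (\ref{family}) are equivalent to the following two \cite{MTLZ}. First, each edge carries an LZ parameter $\gamma^{ab}=-\gamma^{ba}\neq0$, with sign $s^{ab}$, and a form $\bar A^{ab}=\bar A^{ba}$ such that
\begin{equation}
\Lambda^a-\Lambda^b=s^{ab}\,\bar A^{ab}\otimes\bar A^{ab},\qquad A^{ab}=\sqrt{|\gamma^{ab}|}\,\bar A^{ab}.
\label{edge}
\end{equation}
Second, for any two distinct vertices,
\begin{equation}
\sum_c A^{ac}\wedge A^{cb}=0,
\label{path}
\end{equation}
where $c$ runs over the common neighbors of $a$ and $b$.

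Let us call a \emph{frame} any solution $(\Lambda^a,s^{ab},\bar A^{ab})$ of the first equation in (\ref{edge}) with nonzero forms that are independent on adjacent edges. For $M=2$ a frame has a familiar meaning. Take diabatic energies $\beta_at+e_a$ for which coupled levels cross only in pairs, and put $\Lambda^a_{11}=\beta_a$, $\Lambda^a_{12}=e_a$. These data extend to a frame exactly when the numbers $(e_a-e_b)^2/(\beta_a-\beta_b)=\Lambda^a_{22}-\Lambda^b_{22}$ add up to zero around each cycle. This is the zero-area condition of multistate LZ theory \cite{quest}.

We will use two elementary facts. First, the restriction of a good family to a generic two-dimensional subspace of the time space is a good family with the same graph and the same $\gamma^{ab}$. Second, if $c$ is a common neighbor of $a\ne b$ in a frame, then
\begin{equation}
\Lambda^a-\Lambda^b=s^{ac}\bar A^{ac}\otimes\bar A^{ac}+s^{cb}\bar A^{cb}\otimes\bar A^{cb}
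\label{ranktwo}
\end{equation}
has rank two. Hence $a$ and $b$ are not adjacent. Comparing the range, the determinant on the range, and the signature of the two sides, we see that $s^{ac}+s^{cb}$ does not depend on $c$, and that
\begin{equation}
\bar A^{ac}\wedge\bar A^{cb}=\epsilon_c\,\omega^{ab},\qquad \epsilon_c=\pm1,
\label{signs}
\end{equation}
with a nonzero two-form $\omega^{ab}$ independent of $c$. Equation~(\ref{path}) thus takes the scalar form
\begin{equation}
\sum_c\epsilon_c\sqrt{|\gamma^{ac}\gamma^{cb}|}=0 .
\label{scalar}
\end{equation}
The two steps of the classification are to find all frames and to solve (\ref{scalar}).

\section{Main results}
\label{sec:results}

The complexity class $\ER$ consists of the problems that reduce in polynomial time to deciding whether a system of polynomial equations with integer coefficients has a real solution. It contains NP \cite{compendium}.

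\begin{theorem}
\label{thm:hard}
Deciding whether a given graph is solvable is $\ER$-complete. This remains true for bipartite graphs in which one vertex is within distance two of all others.
\end{theorem}

Unless $\mathrm P=\mathrm{NP}$, therefore, no polynomial-time test characterizes solvable graphs. This excludes any finite set of no-go rules like those of Refs.~\cite{MTLZ,nogo}, and any list of graphs that can be recognized efficiently.

The next statement needs no assumption from complexity theory. A semialgebraic set over $\mathbb Q$ is a finite union of sets defined by polynomial equations and strict inequalities with rational coefficients.

\begin{theorem}
\label{thm:universal}
Let $Z\subset\R^k$ be a nonempty semialgebraic set over $\mathbb Q$. There exist a graph $\cG$ and rational functions $F_1,\dots,F_k$ of the numbers $\Lambda^a_{\mu\nu}$, with rational coefficients, such that $(F_1,\dots,F_k)$ is defined at every good two-time family on $\cG$ and the set of its values on these families is exactly $Z$.
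\end{theorem}

For example, let $Z$ be a single real root of a quintic that is not solvable by radicals. We obtain a graph that supports exactly solvable Hamiltonians, none of which can be written in radicals.

The LZ parameters behave very differently.

\begin{theorem}
\label{thm:linear}
Fix a frame on any graph. Numbers $\gamma^{ab}=-\gamma^{ba}$ with signs $s^{ab}$ complete it to a good family if and only if, for all $a,b$ at distance two,
\begin{align}
\sum_{c:\ \{\gamma^{ac},\gamma^{cb}\}=\{u,v\}}\epsilon_c&=0\quad\text{for all real $u,v$ with $u+v\ne0$},
\label{pairing}\\
\sum_{c:\ \gamma^{ac}+\gamma^{cb}=0}\epsilon_c\,|\gamma^{ac}|&=0 .
\label{balance}
\end{align}
The set of LZ parameters of good families, on one frame or on all frames of the graph, is a finite union of cones, each the intersection of a rational linear subspace with an open orthant.
\end{theorem}

Equation~(\ref{pairing}) is the mechanism found in Ref.~\cite{MTLZ} for the square, where two paths with the same parameters cancel. Equation~(\ref{balance}) is the mechanism found there for the fan. The theorem says that no third mechanism exists. It accounts for the observation in Ref.~\cite{large} that the same values of $\gamma^{ab}$ keep reappearing in solvable models.

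\section{Solvable models from point configurations}
\label{sec:construct}

\subsection{The graph}

A simple matroid of rank three, $\cL$, is a finite set $S$ together with at least two subsets, called \emph{blocks}. Each block has at least two elements, and any two elements lie in exactly one block. Every element then lies in at least two blocks. A \emph{realization} of $\cL$ assigns distinct points of the real projective plane to the elements, so that three points are collinear exactly when they belong to a common block. By duality, one may use lines and concurrency instead.

The graph $\cG(\cL)$ has one vertex $o$, two vertices $j+$ and $j-$ for every $j\in S$, and one vertex for every block $P$. Its edges are
\begin{equation}
\{o,j\pm\}\ \ (j\in S),\qquad \{j\pm,P\}\ \ (j\in P).
\end{equation}
It is bipartite, and all its vertices are within distance two of $o$.

When all blocks have two elements, this is the graph of two noninteracting fermions in a fan, obtained by the multiparticle construction of Ref.~\cite{multiparticle}. That case suggested our ansatz. What we need, however, are larger blocks, because they force collinearities. Weights with zero sum on such blocks are familiar as resonances of hyperplane arrangements, and our identities (\ref{hid}) below are modeled on the quiver relations of Khoroshkin and Varchenko \cite{KV}.

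\subsection{The Hamiltonians}

Consider a realization by points $(p_j,q_j)\in\R^2$ with pairwise distinct $p_j$ and
\begin{equation}
0<4p_j<q_j^2 .
\label{region}
\end{equation}
Put $\sigma_j=\sgn q_j$, and write the line that carries a block $P$ as $q=r_P+m_Pp$. We call the realization \emph{admissible} if there are nonzero weights $w_j$ with signs $\sigma_j$ such that

(a) $\sum_{j\in S}w_j=0$;

(b) $\sum_{j\in P}w_j=0$ for every block with at least three elements;

(c) $r_Pm_P>1$ for every block $P=\{j,k\}$ with $\sigma_j=\sigma_k$.

We take $M=2$ and write linear forms as columns, with $u\wedge v=u_1v_2-u_2v_1$. Define
\begin{equation}
u_{j\pm}=\frac{1}{\sqrt{|q_j\pm2\sqrt{p_j}|}}\begin{pmatrix}1\\ \pm\sqrt{p_j}\end{pmatrix},\qquad
X_P=\begin{pmatrix}r_P&1\\1&m_P\end{pmatrix},\qquad \Delta_P=\det X_P .
\end{equation}
By (\ref{region}), both numbers $q_j\pm2\sqrt{p_j}$ have the sign $\sigma_j$. Hence
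\begin{equation}
u_{j\pm}^TX_Pu_{j\pm}=\sigma_j\qquad(j\in P).
\label{incidence}
\end{equation}
If $P$ contains elements of both signs, then $X_P$ is indefinite and $\Delta_P<0$. By (b), this covers all blocks with at least three elements. Together with (c), we find that $\Delta_P\ne0$ always, and that its sign is
\begin{equation}
\eta_P=-1\quad\text{if }|P|\ge3,\qquad \eta_P=\sigma_j\sigma_k\quad\text{if }P=\{j,k\}.
\label{eta}
\end{equation}

Next, order the set $S$, put $g_j=\sqrt{|w_j|}$, and define
\begin{equation}
h_{jP}=g_j\quad\text{if }j\in P,\ |P|\ge3;\qquad
h_{jP}=g_k,\ \ h_{kP}=-\sigma_j\sigma_kg_j\quad\text{if }P=\{j,k\},\ j<k .
\end{equation}
In both cases, (b) and (\ref{eta}) give
\begin{equation}
\eta_Ph_{jP}h_{kP}=-g_jg_k\ \ (j\ne k),\qquad
\eta_Ph_{jP}^2=\sigma_j\!\!\sum_{k\in P\setminus\{j\}}\!\!w_k,\qquad
\sum_{j\in P}\sigma_jg_jh_{jP}=0 .
\label{hid}
\end{equation}
Finally, let
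\begin{equation}
J_P=|\Delta_P|^{-1/2}\begin{pmatrix}0&-1\\1&0\end{pmatrix}X_P .
\end{equation}

\begin{proposition}
\label{prop:construct}
For every admissible realization of $\cL$, the data
\begin{equation}
\Lambda^o=0,\quad \Lambda^{j\pm}=\sigma_ju_{j\pm}u_{j\pm}^T,\quad \Lambda^P=X_P^{-1},\qquad
A^{o,j\pm}=g_ju_{j\pm},\quad A^{j\pm,P}=h_{jP}J_Pu_{j\pm}
\label{model}
\end{equation}
define a good two-time MTLZ family with graph $\cG(\cL)$.
\end{proposition}

\subsection{Verification of the integrability conditions}

\begin{proof}
For any vectors $u,v$, the definition of $J_P$ gives
\begin{equation}
u\wedge J_Pv=|\Delta_P|^{-1/2}u^TX_Pv,\qquad J_Pu\wedge J_Pv=\eta_P\,u\wedge v .
\label{Jid}
\end{equation}
If distinct blocks $P,Q$ contain $j$, then $\delta=m_Q-m_P\ne0$ and $X_Q-X_P=\delta\operatorname{diag}(-p_j,1)$. For $\beta=\pm\sqrt{p_j}$ and $y=(1,\beta)^T$,
\[
X_Py\wedge X_Qy=\delta\beta(r_P+\beta)+\delta\beta^2(1+m_P\beta)=\delta\beta\,(q_j+2\beta).
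\]
Therefore
\begin{equation}
J_Pu_{j\pm}\wedge J_Qu_{j\pm}=\pm\,\sigma_j\sqrt{p_j}\,(m_Q-m_P)\,|\Delta_P\Delta_Q|^{-1/2}.
\label{PQ}
\end{equation}

\emph{Condition (\ref{edge}).} It is immediate on the edges at $o$. For $j\in P$, put $u=u_{j\pm}$ and $v=J_Pu$. By (\ref{incidence}) and (\ref{Jid}), $u^TX_Pu=\sigma_j$, $v^TX_Pu=0$ and $v^TX_Pv=\eta_P\sigma_j$. It follows that $X_P^{-1}=\sigma_juu^T+\eta_P\sigma_jvv^T$. Thus $\Lambda^P-\Lambda^{j\pm}=\eta_P\sigma_jvv^T$, which is (\ref{edge}) with $|\gamma^{j\pm,P}|=h_{jP}^2$.

\emph{The family is good.} The vectors $u_{j\pm}$ are pairwise independent because the $p_j$ are positive and distinct. This settles the vertex $o$, and also the vertices $P$, since $J_P$ is invertible. At $j\pm$ we have $u_{j\pm}\wedge J_Pu_{j\pm}\ne0$ by (\ref{incidence}) and (\ref{Jid}), and the right side of (\ref{PQ}) is nonzero.

\emph{Condition (\ref{path}).} There are three kinds of pairs with common neighbors. For the pair $o,P$, the sum is
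\[
\sum_{j\in P}\sum_\pm g_jh_{jP}\,u_{j\pm}\wedge J_Pu_{j\pm}=2|\Delta_P|^{-1/2}\sum_{j\in P}\sigma_jg_jh_{jP}=0 .
\]
Two blocks $P,Q$ share at most one element $j$, and the contributions of $j+$ and $j-$ cancel by (\ref{PQ}). For two vertices $j\alpha$ and $k\alpha'$, where $\alpha,\alpha'\in\{+,-\}$, the sum is
\[
\Big(g_jg_k+\sum_{P\ni j,k}\eta_Ph_{jP}h_{kP}\Big)\,u_{j\alpha}\wedge u_{k\alpha'} .
\]
If $j\neq k$, exactly one block contributes, and the bracket vanishes by (\ref{hid}). If $j=k$, the blocks through $j$ partition the remaining elements. By (\ref{hid}) the bracket is then $\sigma_j\sum_{l\in S}w_l$, which vanishes by (a).
\end{proof}

As an example, take the points $(1,4)$, $(4,10)$, $(9,-10)$ with weights $1,1,-2$. The line through the first two has $r=m=2$, so the realization is admissible. Equation~(\ref{model}) gives a ten-state family in which the vertex $o$ has degree six. Its graph is therefore neither $K_{2,8}$ nor $K_2\times K_{2,3}$, the only ten-vertex graphs in the conjectured list. This disagrees with the conclusion reported for $N\le11$ in Ref.~\cite{search}; the example can be checked by direct substitution.

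\section{Recovering the configuration from the Hamiltonians}
\label{sec:recover}

We now show that the graph alone forces the geometry, whatever Hamiltonians are placed on it. Condition (\ref{path}) is not needed for this.

\begin{proposition}
\label{prop:recover}
Every two-time frame on $\cG(\cL)$ determines a realization of $\cL$. Its homogeneous coordinates can be chosen as rational functions of the $\Lambda^a_{\mu\nu}$ with rational coefficients, defined on all such frames. For the family (\ref{model}), it is projectively equivalent to the realization from which the family was built.
\end{proposition}

\begin{proof}
Subtract $\Lambda^o$ from all $\Lambda^a$. Then $\Lambda^{j\pm}=\sigma_{j\pm}u_{j\pm}u_{j\pm}^T$ for some signs $\sigma_{j\pm}$ and some pairwise independent vectors $u_{j\pm}$. If $j\in P$, then $\Lambda^P=\sigma_{j\pm}u_{j\pm}u_{j\pm}^T+\sigma'vv^T$, where $\sigma'=\pm1$ and $v$ is independent of $u_{j\pm}$. Hence $X_P=(\Lambda^P)^{-1}$ exists and belongs to
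\begin{equation}
L_j=\{X:\ u_{j+}^TXu_{j+}=\sigma_{j+},\ \ u_{j-}^TXu_{j-}=\sigma_{j-}\}.
\end{equation}
This is an affine line in the three-dimensional space of symmetric $2\times2$ matrices. Its direction is a quadratic form that vanishes on $u_{j+}$ and $u_{j-}$. A nonzero binary quadratic form vanishes in at most two directions, so the lines $L_j$ are pairwise nonparallel. Consequently, $L_j$ and $L_k$ meet in exactly one point, namely $X_P$ for the block $P$ that contains $j$ and $k$.

Distinct blocks through $j$ have the common neighbor $j+$, so they give distinct points of $L_j$ by (\ref{ranktwo}). Thus three lines are concurrent exactly when their elements belong to one block. Since there is more than one block, some three lines form a triangle, which spans a plane $\Pi$. Every other line meets all three sides, and no point lies on all three. It therefore has two distinct points in $\Pi$ and lies in $\Pi$. The $L_j$ are a realization of $\cL$ by lines.

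The barycentric coordinates of each $X_P$ with respect to the triangle are rational functions of the $\Lambda^a_{\mu\nu}$. Their denominators involve only the $\det\Lambda^Q$ and a Gram determinant of the triangle, which do not vanish. Homogeneous coordinates of $L_j$ are the cross product of the barycentric coordinates of two points $X_P$ on it. For the family (\ref{model}), $\Pi$ is the plane of matrices with off-diagonal entry $1$ and diagonal entries $r,m$. There $L_j$ is the line $r+p_jm=q_j$, which is dual to the point $(p_j,q_j)$.
\end{proof}

\section{Universality}
\label{sec:universal}

\subsection{Every configuration can be made admissible}

Conditions (a)--(c) are restrictive, but they can always be met after adding points. Given $\cL$, let $\hat\cL$ be the matroid with the elements of $S$, one new element $P^*$ for each block $P$, and one further element $*$. Its blocks are the sets $P\cup\{P^*\}$ and all pairs of elements not contained in one of these sets. Note that $\hat\cL$ depends only on $\cL$, and that a realization of $\hat\cL$ restricts to a realization of $\cL$.

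\begin{lemma}
\label{lem:extend}
Every realization of $\cL$ is projectively equivalent to the restriction of an admissible realization of $\hat\cL$.
\end{lemma}

\begin{proof}
Choose affine coordinates in which the points $(\xi_j,\zeta_j)$ are finite, with distinct $\xi_j$ and distinct $\zeta_j$. Apply the affine map
\[
(p,q)=(1+\varepsilon^2\xi,\ 4+\varepsilon\zeta).
\]
As $\varepsilon\to0$, all points of $S$ tend to $(1,4)$, and so do all finite intersection points of the lines of the blocks. These lines are not vertical, but they tend to the line $p=1$. For small $\varepsilon$, they therefore cross the auxiliary line $q=-2-2p$ at pairwise distinct points close to $(1,-4)$.

Call a line $q=r+mp$ \emph{safe} if $rm>1$. This is an open condition. The auxiliary line is safe, and so is the line $q=2+2p$ through $(1,4)$ and $(4,10)$. Fix $\varepsilon$ so small that, in addition, the lines joining the points of $S$ to any point close to $(4,10)$ are safe. Place $*$ close to $(4,10)$. Place each $P^*$ on the line of $P$, so close to its crossing with the auxiliary line that the line through any two points $P^*,Q^*$ is safe. All points then satisfy (\ref{region}).

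Each new point is free to move in an open disk or an open interval. We place them one at a time. At each step we avoid the vertical lines through earlier points and all lines through two earlier points, except that $P^*$ stays on the line of $P$. The result is a realization of $\hat\cL$ with distinct $p$-coordinates.

Assign the weights
\[
w_j=1\ \ (j\in S),\qquad w_{P^*}=-|P|,\qquad w_*=\sum_P|P|-|S| .
\]
The last one is positive, since every element lies in at least two blocks of $\cL$. All weights thus have the required signs, and (a) and (b) hold. The two-element blocks with equal signs are $\{*,j\}$ and $\{P^*,Q^*\}$. Their lines are safe, which is (c).
\end{proof}

Combining the lemma with Propositions~\ref{prop:construct} and~\ref{prop:recover}, we obtain
\begin{equation}
\cG(\hat\cL)\ \text{is solvable}\quad\Longleftrightarrow\quad \cL\ \text{has a real realization}.
\label{equiv}
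\end{equation}
Moreover, the realizations of $\cL$ recovered from good two-time families on $\cG(\hat\cL)$ include all of them, up to projective equivalence.

\subsection{Complexity of recognizing solvable graphs}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
It suffices to look for families with $M=2$. Conditions (\ref{edge}) and (\ref{path}), with the independence of adjacent forms, are then a system of polynomial size. Its unknowns are $\Lambda^a$, $s^{ab}$, $\bar A^{ab}$ and $\sqrt{|\gamma^{ab}|}$. Strict inequalities become equations with one extra unknown each. So the problem belongs to $\ER$.

Kim, de Mesmay and Miltzow \cite{kmm} proved that it is $\ER$-complete to decide whether a rank-three matroid, given by the list of its bases, is representable over $\R$. Deleting loops and repeated elements makes the matroid simple without changing the answer. The graph $\cG(\hat\cL)$ has $O(|S|^4)$ vertices and is computable in polynomial time. Hence (\ref{equiv}) is the required reduction.
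\end{proof}

When $\cL$ has no realization, the graph $\cG(\hat\cL)$ does not even carry a frame. The hardness is therefore not special to the MTLZ ansatz. It holds for any notion of solvability that includes the good MTLZ models and requires pairwise crossings and the zero-area condition.

\subsection{Parameter spaces}

We use Mn\"ev's theorem in Lafforgue's form \cite[Th\'eor\`eme I.14]{lafforgue}. It states that for every affine scheme $Y$ of finite type over $\mathbb Z$ there is a rank-three matroid with the following properties. The group $PGL_3$ acts freely on the scheme of its realizations by points of the projective plane, and the quotient is isomorphic to an open subset $U\subset Y\times\mathbb A^n$ that projects onto $Y$.

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
An inequality $f>0$ is equivalent to the existence of a real $y$ with $y^2f=1$, and a finite union of affine varieties is an affine variety. Hence $Z$ is the image of $Y(\R)$ under a coordinate projection, for some affine $Y$ defined over $\mathbb Z$. Take the corresponding matroid and delete repeated points to obtain $\cL$. The map $U(\R)\to Y(\R)$ is onto, because a nonempty Zariski-open subset of a real affine space has real points.

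Since the action is free, some four elements of $\cL$ are in general position. Send them to the standard projective basis, and normalize to $1$ a coordinate of each other point that the matroid forces to be nonzero. This identifies $U$, over $\mathbb Q$, with the subset of an affine space defined by the vanishing and nonvanishing of $3\times3$ determinants. The first $k$ coordinates on $Y$ become polynomials divided by products of the nonvanishing determinants. On real realizations of $\cL$, they take exactly the values in $Z$.

Let $\cG=\cG(\hat\cL)$, and compose these $k$ functions with the rational functions of Proposition~\ref{prop:recover}. The resulting $F_1,\dots,F_k$ are defined on all good two-time families on $\cG$ and take values in $Z$. By Lemma~\ref{lem:extend} and Proposition~\ref{prop:construct}, every value in $Z$ is attained.
\end{proof}

\section{Landau-Zener parameters on an arbitrary graph}
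\label{sec:linear}

We turn to Theorem~\ref{thm:linear}. Equations (\ref{pairing}) and (\ref{balance}) clearly imply (\ref{scalar}). For the converse, we replace the square roots in (\ref{scalar}) by exact two-state amplitudes. These contain gamma functions, which cannot cancel each other unless their arguments match.

\subsection{An identity for the scattering matrices}

Restrict a good family to a generic plane, so that $M=2$ and $\epsilon_c=\sgn(\bar A^{ac}\wedge\bar A^{cb})$. A \emph{wall} is a ray from the origin of the time plane on which one of the forms $\bar A^{ab}$ vanishes. Number the walls counterclockwise by $\kappa=1,\dots,n$, and let $E_\kappa$ be the set of edges whose forms vanish on the wall $\kappa$. These edges have no common vertices, because the family is good. For $\{a,b\}\in E_\kappa$, put $\tau^{ab}_\kappa=1$ if $\bar A^{ab}$ increases as the wall is crossed counterclockwise, and $\tau^{ab}_\kappa=-1$ otherwise.

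For $\lambda>0$, let $T_\kappa(\lambda)$ be the unit matrix except for the $2\times2$ blocks of the edges $\{a,b\}\in E_\kappa$, where
\begin{equation}
(T_\kappa)_{aa}=e^{-\pi\lambda|\gamma^{ab}|},\qquad
(T_\kappa)_{ab}=-i\tau^{ab}_\kappa\,
\frac{\sqrt{2\pi\lambda|\gamma^{ab}|}\;e^{i\pi s^{ab}/4-\pi\lambda|\gamma^{ab}|/2}}{\Gamma(1-i\lambda\gamma^{ab})},
\label{T}
\end{equation}
and likewise with $a$ and $b$ exchanged.

\begin{lemma}
\label{lem:circle}
There are real diagonal matrices $\Phi_\kappa$, independent of $\lambda$, such that the matrices $\tilde T_\kappa=e^{-i\lambda\Phi_\kappa}T_\kappa(\lambda)e^{i\lambda\Phi_\kappa}$ satisfy
\begin{equation}
\tilde T_n\cdots\tilde T_2\tilde T_1=1\qquad\text{for all }\lambda>0 .
\label{YB}
\end{equation}
\end{lemma}

This is the factorization of Refs.~\cite{commute,large}, applied to a closed path. Since we need all the phases, we prove it in appendix~\ref{app:circle}. The second ingredient is proved in appendix~\ref{app:gamma}.

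\begin{lemma}
\label{lem:gamma}
Let $0<u_1<\dots<u_m$, and put $G_{\bm d}(z)=\prod_l\Gamma(1+u_lz)^{d_l}$ for $\bm d\in\mathbb Z^m$. Suppose that a finite sum $\sum_{\bm d}f_{\bm d}(z)G_{\bm d}(z)$ vanishes for $|\arg z|<\pi$, where each $f_{\bm d}$ is a finite linear combination of functions $z^{k/2}e^{\mu z}$ with $k\in\mathbb Z$ and $\mu\in\mathbb C$. Then every $f_{\bm d}$ vanishes.
\end{lemma}

\subsection{The pairing rule}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Let $a,b$ be at distance two, and let $u_1<\dots<u_m$ be the values taken by $|\gamma|$ on the edges. Expand the $(a,b)$ entry of (\ref{YB}) as a finite sum over walks $a=c_0,c_1,\dots,c_k=b$ in the graph, whose steps are made at walls with decreasing numbers. With $z=-i\lambda$, a step from $c$ to $c'$ contributes the factor $1/\Gamma(1+\gamma^{cc'}z)$. For negative $\gamma^{cc'}=-u$ we rewrite it as
\[
\frac1{\Gamma(1-uz)}=\frac{\sin\pi uz}{\pi uz}\,\Gamma(1+uz).
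\]
All other factors are constants, exponentials in $z$, or powers of $z^{1/2}$. Each walk therefore contributes a term of the type considered in Lemma~\ref{lem:gamma}, in which $d_l$ is the number of steps with parameter $-u_l$ minus the number with parameter $u_l$. The sum vanishes on a ray, and hence for $|\arg z|<\pi$. By the lemma, the walks with each given $\bm d$ sum to zero separately.

Now let $\lambda\to0$. A walk with $k$ steps contributes $O(\lambda^{k/2})$, and $k\ge2$. To order $\lambda$, the two-step walks through a common neighbor $c$ give
\[
-2\pi\lambda\,e^{i\pi(s^{ac}+s^{cb})/4}\sqrt{|\gamma^{ac}\gamma^{cb}|}\;\sum_{\kappa>\kappa'}\tau^{ac}_\kappa\tau^{cb}_{\kappa'} ,
\]
where $\kappa$ and $\kappa'$ run over the walls of $\{a,c\}$ and $\{c,b\}$, respectively. Each of the two forms has two walls, with opposite signs $\tau$, and the four walls alternate. The last sum is therefore $-\sgn(\bar A^{ac}\wedge\bar A^{cb})=-\epsilon_c$, wherever the numbering starts. The phase does not depend on $c$, as noted after (\ref{ranktwo}). We conclude that (\ref{scalar}) holds separately for the common neighbors with each given $\bm d$.

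For a two-step walk, $\bm d=0$ exactly when $\gamma^{ac}+\gamma^{cb}=0$, and this class gives (\ref{balance}). Any other $\bm d$ determines the unordered pair $\{\gamma^{ac},\gamma^{cb}\}$, and is determined by it. The square root is constant on such a class, which gives (\ref{pairing}).

It remains to describe the set of solutions. Given one solution, keep all equalities $\gamma^{ab}=\gamma^{a'b'}$ between oriented edges that it satisfies. Add the equations (\ref{balance}), with the same ranges of summation and with $|\gamma^{ac}|=s^{ac}\gamma^{ac}$. This is a linear system with coefficients $0,\pm1$. Each of its antisymmetric solutions with signs $s^{ab}$ satisfies (\ref{scalar}) on the same frame, because the same terms cancel. Only finitely many such systems and sign patterns exist for a given graph.
\end{proof}

Two consequences are worth recording. Rational points are dense in each of the cones, so every good family can be deformed, with its frame fixed, to one whose LZ parameters are all integers. Also, suppose that $a$ and $b$ have exactly three common neighbors, in any graph. Each class in (\ref{pairing}) has even size, and (\ref{balance}) cannot consist of a single term. Hence all three neighbors satisfy $\gamma^{ac}=-\gamma^{cb}$, and one of the three numbers $|\gamma^{ac}|$ is the sum of the other two, as in the five-state fan.

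\section{Discussion}
\label{sec:discussion}

The two steps of the classification of good MTLZ families are of opposite nature.

(i) The diabatic energies are as complicated as real algebraic geometry. Each individual graph can still be analyzed by elimination, as proposed in Ref.~\cite{MTLZ}, but in general this is as hard as solving arbitrary polynomial equations. The difficulty is present already for two time variables and for bipartite graphs of diameter at most four.

(ii) The LZ parameters are always tame. Once a frame is known, one has to pair paths of length two and solve linear equations. A search for new models never needs to solve the equations (\ref{scalar}) with square roots.

(iii) The same construction is a source of models. Every point configuration gives explicit Hamiltonians (\ref{model}) with a polynomial number of states, and their transition probabilities follow from the product formula of Ref.~\cite{large}.

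Our graphs have vertices of large degree, so a list may still exist for graphs of bounded degree, which are natural for local interactions. We have also not addressed families with simultaneous crossings of several coupled levels, or the question raised in Ref.~\cite{MTLZ} of representing the wave functions by contour integrals. Theorem~\ref{thm:universal} indicates that an answer to the last question should come from a general argument and not from an inspection of cases.

\appendix

\section{Evolution along a large circle}
\label{app:circle}

We prove Lemma~\ref{lem:circle}. Fix $\lambda>0$ and multiply all couplings by $\sqrt\lambda$. This preserves (\ref{path}) and the frame, and multiplies the LZ parameters by $\lambda$. For an edge $e=\{a,b\}$, write $\ell_e(x)=\bar A^{ab}_\mu x^\mu$. The substitution $\psi_a=\exp(-ix^T\Lambda^ax/2)\,\phi_a$ turns the Schr\"odinger equations into
\begin{equation}
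i\,d\phi=\sum_eV_e(\ell_e)\,d\ell_e\;\phi,\qquad
\big(V_e(y)\big)_{ab}=\sqrt{\lambda|\gamma^{ab}|}\;e^{is^{ab}y^2/2}.
\label{interaction}
\end{equation}
The only other nonzero entry of $V_e$ is the complex conjugate one at $(b,a)$. Let $D_e$ be the diagonal matrix with $\lambda\gamma^{ab}$ at $a$, $\lambda\gamma^{ba}$ at $b$, and zeros elsewhere.

The two-state equation $iU'=V_e(y)U$ is solved by parabolic cylinder functions \cite{zener,majorana}. It has a unitary solution with
\begin{equation}
U_e(y)=\big(1+O(|y|^{-1})\big)\,|y|^{-iD_e}\times
\begin{cases}1,&y\to-\infty,\\ T_e,&y\to+\infty.\end{cases}
\label{twostate}
\end{equation}
Here $T_e$ has the single block (\ref{T}) with $\tau=1$, and $T_e^{-1}$ has the same block with $\tau=-1$.

Consider the circle $x=R(\cos\theta,\sin\theta)$ with large $R$. After a linear change of the time variables that preserves orientation, we may assume that no difference $\Lambda^a-\Lambda^b$ with $a,b$ at distance two is a multiple of the unit matrix. For such pairs, $x^T(\Lambda^a-\Lambda^b)x/2=R^2\varphi_{ab}(\theta)$, where $\varphi_{ab}$ is a constant plus a nonzero second harmonic. In particular, $|\varphi_{ab}'|+|\varphi_{ab}''|$ is bounded below.

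Cut the circle at fixed angles into arcs, each with exactly one wall in its interior and none at its ends. Work on the arc of the wall $\kappa$. Let $x_\kappa$ be its point on the wall, and let $t$ be the signed arc length from $x_\kappa$. Then $|\ell_e|$ is comparable to $|t|$ for $e\in E_\kappa$ and to $R$ for the other edges. Write (\ref{interaction}) as $i\dot\phi=(W_0+W_1)\phi$, where $W_0$ collects the edges of $E_\kappa$.

\emph{Removing the other edges.} Define $K_{ab}=-s^{ab}(V_e(\ell_e))_{ab}/\ell_e$ for $e=\{a,b\}\notin E_\kappa$, and let the remaining entries be zero. Then $K=O(R^{-1})$ and $i\dot K=W_1+O(R^{-2})$. The substitution $\phi=(1+K)\chi$ gives
\[
i\dot\chi=\big(W_0+Q+O(R^{-2})\big)\chi,\qquad Q=[W_0,K]+W_1K .
\]
The diagonal part of $Q$ is $Q_{\rm d}=\sum_{e\notin E_\kappa}D_e\dot\ell_e/\ell_e$. Its off-diagonal part $Q_{\rm o}$ has nonzero entries only for pairs $a,b$ at distance two. They have the form $R^{-1}f_{ab}(\theta)e^{iR^2\varphi_{ab}(\theta)}$, with smooth $f_{ab}$ independent of $R$.

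\emph{Solving the crossing.} The edges of $E_\kappa$ are disjoint, so $U=\prod_{e\in E_\kappa}U_e(\ell_e)$ solves $i\dot U=W_0U$. Put
\[
\Theta_0=\prod_{e\in E_\kappa}|\ell_e|^{-iD_e},\qquad
\Theta_1=\prod_{e\notin E_\kappa}\Big|\frac{\ell_e}{\ell_e(x_\kappa)}\Big|^{-iD_e}.
\]
Then $i\dot\Theta_1=Q_{\rm d}\Theta_1$. By (\ref{twostate}), on the two halves $\pm t>0$ of the arc,
\[
U=\big(1+O((1+|t|)^{-1})\big)\Theta_0C_\pm ,
\]
where $C_\pm$ are constant unitary matrices with $C_+C_-^{-1}=T_\kappa$. On each half, set $\chi=UC_\pm^{-1}\Theta_1\zeta_\pm$. We obtain
\begin{equation}
i\dot\zeta_\pm=\Big[(\Theta_0\Theta_1)^{-1}Q_{\rm o}\,\Theta_0\Theta_1+O\big(R^{-1}(1+|t|)^{-1}\big)\Big]\zeta_\pm .
\label{zeta}
\end{equation}

The error term in (\ref{zeta}) has integral $O(R^{-1}\ln R)$. The first term is $O(R^{-1})$, and its integral over any subinterval is also $O(R^{-1}\ln R)$. Indeed, the region $|t|\le1$ contributes $O(R^{-1})$. Outside this region, the entries are integrals over $\theta$ of $e^{iR^2\varphi_{ab}}$ against bounded amplitudes of total variation $O(\ln R)$, and van der Corput's lemma \cite[Ch.~VIII, \S1]{stein} applies. The vectors $\zeta_\pm$ are bounded and $\int\|\dot\zeta_\pm\|\,dt=O(1)$. One integration by parts now shows that $\zeta_\pm$ is constant on its half up to $O(R^{-1}\ln R)$. At $t=0$, continuity of $\chi$ gives $\zeta_+=T_\kappa\zeta_-$.

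\emph{Closing the circle.} Let $\Theta(x)=\prod_e|\ell_e(x)|^{-iD_e}$, with the product over all edges, and let $\Omega_\kappa=\prod_{e\notin E_\kappa}|\ell_e(x_\kappa)|^{-iD_e}$. At the ends of the arc, $\phi=(1+O(R^{-1}))\,\Theta\,\Omega_\kappa^{-1}\zeta_\pm$. Thus evolution across the arc multiplies $\Theta^{-1}\phi$ by $\Omega_\kappa^{-1}T_\kappa\Omega_\kappa+o(1)$. Evolution around the whole circle is trivial, so the ordered product of the matrices $\Omega_\kappa^{-1}T_\kappa\Omega_\kappa$ tends to $1$ as $R\to\infty$.

By Dirichlet's theorem on simultaneous approximation, we can let $R\to\infty$ along a sequence on which $R^{i\lambda\gamma^{ab}}\to1$ for all edges. Along this sequence, $\Omega_\kappa\to e^{i\lambda\Phi_\kappa}$ with
\[
\Phi_\kappa=-\lambda^{-1}\sum_{e\notin E_\kappa}D_e\ln|\ell_e(x_\kappa/R)| .
\]
This matrix depends neither on $\lambda$ nor on $R$, and (\ref{YB}) follows.\qed

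\section{Independence of products of gamma functions}
\label{app:gamma}

We prove Lemma~\ref{lem:gamma}. Write $\Gamma(1+z)=\sqrt{2\pi z}\,z^ze^{-z}\,\Gamma^*(z)$ and $G^*_{\bm d}(z)=\prod_l\Gamma^*(u_lz)^{d_l}$. We use three standard facts.

(i) The function $G^*_{\bm d}$ has a Stirling expansion $\hat G_{\bm d}\in1+z^{-1}\mathbb C[[z^{-1}]]$, whose logarithm is odd in $z$. The expansion is of Gevrey order one in every closed subsector of $|\arg z|<\pi$. That is, for large $|z|$ the remainder after $k$ terms is at most $C^{k+1}k!\,|z|^{-k}$. This follows from the bounds for $\ln\Gamma$ in Ref.~\cite[\S5.11]{dlmf}, because Gevrey expansions are preserved by sums, products and exponentiation \cite[Ch.~4]{balser}.

(ii) By Watson's theorem \cite[Ch.~4]{balser}, a holomorphic function whose expansion of Gevrey order one is zero in a sector of opening greater than $\pi$ vanishes identically.

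(iii) The reflection formula gives $1/\Gamma^*(-z)=(1-e^{2\pi iz})\,\Gamma^*(z)$ for $\operatorname{Im}z>0$.

We first show that the series $\hat G_{\bm d}$ are linearly independent over polynomials in $z^{-1}$. Suppose that $\sum\rho_{\bm d}\hat G_{\bm d}=0$ is a nontrivial relation with the fewest terms. It has at least two terms. After dividing by one of the series, we may assume that $\bm d=0$ occurs in it.

By (i), $G^*_{\bm d}(z)$ and $1/G^*_{\bm d}(-z)$ have the same expansion, each in its own slit plane. By (ii), the relation holds for both sets of functions. Subtracting the two relations in the upper half-plane and using (iii), we find
\[
\sum_{\bm d}\rho_{\bm d}(z)\,G^*_{\bm d}(z)\Big[\prod_l\big(1-e^{2\pi iu_lz}\big)^{d_l}-1\Big]=0 .
\]
Let $l$ be the smallest index such that $d_l\neq0$ for some $\bm d$ in the relation. On the positive imaginary axis, the bracket equals $e^{2\pi iu_lz}\big(-d_l+O(e^{-\delta|z|})\big)$ for some $\delta>0$. Dividing by the exponential and taking asymptotic series gives $\sum d_l\,\rho_{\bm d}\hat G_{\bm d}=0$. This relation is nontrivial and omits $\bm d=0$, so it is shorter, which is a contradiction. By separating integer and half-integer powers, we see that the $\hat G_{\bm d}$ are also independent over Laurent polynomials in $z^{1/2}$.

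Now take a relation as in the lemma, and suppose that some $f_{\bm d}$ is nonzero. Collecting the exponential factors, we write it as
\[
\sum_{\nu,\mu}e^{\nu z\ln z+\mu z}\sum_{\bm d}\rho_{\nu,\mu,\bm d}(z)\,G^*_{\bm d}(z)=0 .
\]
Here the pairs $(\nu,\mu)\in\R\times\mathbb C$ are distinct and the $\rho$ are Laurent polynomials in $z^{1/2}$. We keep only the pairs for which some $\rho$ is nonzero; there is at least one. On a generic ray in the right half-plane, one of the exponential factors exceeds all the others exponentially. The inner sum that multiplies it must then have zero asymptotic series. This contradicts the independence of the $\hat G_{\bm d}$.\qed

\end{document}
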